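\documentclass[11pt, letterpaper, oneside]{amsart}

\usepackage{amsmath, amssymb, amsthm}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\graph}{\mathrm{graph}}
\newcommand{\MC}{\mathrm{MC}}

\begin{document}

\title[Convergence of the Maurer-Cartan series]{Convergence of the Maurer-Cartan series for fibrewise entire Poisson structures: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We give a short proof of the theorem of Sch\"atz and Zambon that, for a fibrewise
entire Poisson structure, a section has coisotropic graph exactly when its negative
solves the Maurer-Cartan equation. Where the section is non-zero, the Maurer-Cartan
series comes from a Taylor series; where it is zero, from a matrix exponential.
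\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section*{Introduction}

This note concerns a vector bundle $E\to C$ carrying, near the zero section, a fibrewise
entire Poisson structure $\pi$ (Definition \ref{defi:entire}) for which $C$ is coisotropic.

Work of Oh and Park \cite{OP} and of Cattaneo and Felder \cite{CF} attaches an
$L_\infty[1]$-algebra to these data. Sch\"atz and Zambon \cite[Theorem 1.12]{SZ} proved that
the Maurer-Cartan series of a section $\alpha$ converges, and that its sum vanishes precisely
when the graph of $-\alpha$ is coisotropic. The fibrewise polynomial case is due to Fr\'egier
and Zambon \cite{FZ}. L\^e, Oh, Tortorella and Vitagliano \cite[\S 4]{LOTV} extended the
theorem to Jacobi structures and discussed a converse; see also \cite{T}.

The proofs in \cite{SZ} and \cite{LOTV} work in a frame of $E$ unrelated to $\alpha$. In such
a frame, translation by $\alpha$ moves the coordinate vector fields by terms involving the
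first derivatives of $\alpha$. One computes these terms, sorts the components of $\pi$ by
type, and multiplies the power series of the components by the resulting finite sums.

We show that these steps can be omitted, by distinguishing two kinds of points $p\in C$.
If $\alpha(p)\neq 0$, we take $\alpha$ as the first vector of a frame, and the assertion
becomes the definition of ``fibrewise entire''. If $\alpha(p)=0$, then $p$ is a fixed point
of the flow of $\alpha$, and the assertion becomes the series for the exponential of a matrix.
No derivative of $\alpha$ is computed, and no two series are multiplied. The argument is the
proof of Proposition \ref{prop:series}; its sources are given in Remark \ref{rem:credit}.

\section{The Maurer-Cartan series in the fibrewise entire case}

We first recall the definitions from \cite{SZ}, and then state and prove the theorem.
Throughout, $E\to C$ is a vector bundle, $C$ is identified with the zero section, and
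$U\subset E$ is an open tubular neighbourhood of $C$.

\subsection{Fibrewise entire bivector fields}

\begin{defi}[{\cite[Definitions 1.1 and 1.6]{SZ}}]\label{defi:entire}
A smooth function on $U$ is \emph{fibrewise entire} if, for each $p\in C$, it is the sum on
$U\cap E_p$ of a convergent power series centred at the origin of $E_p$.

A bivector field $\pi$ on $U$ is \emph{fibrewise entire} if $\pi(df,dg)$ is fibrewise entire
for all fibrewise polynomial functions $f$ and $g$.
\end{defi}

\begin{remark}
\hspace{0cm}
\begin{enumerate}
\item The functions $f$ and $g$ need only be defined over an open subset of $C$. Indeed,
multiplying them by a cut-off function on $C$ extends them without changing them near a
given fibre.
\item Let $h$ be fibrewise entire. Collecting the terms of its power series by degree gives
$h=\sum_k h_k$ on $U\cap E_p$, with $h_k$ a homogeneous polynomial of degree $k$. Since
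$h(sv)=\sum_k s^kh_k(v)$ for small $s$, this reads
\begin{equation}\label{eq:taylor}
h(v)=\sum_{k\ge 0}\frac{1}{k!}\,\frac{d^k}{ds^k}\Big|_{s=0}h(sv)
\qquad\text{for all } v\in U.
\end{equation}
This is the only property of fibrewise entire functions that we use.
\end{enumerate}
\end{remark}

\subsection{Coisotropic graphs}

A submanifold is \emph{coisotropic} for a bivector field $Z$ if $Z$ vanishes on every pair of
covectors conormal to it. For $Z$ defined near $C$, let $P(Z)\in\Gamma(\wedge^2E)$ be the
image of $Z|_C$ under the projection induced by $TE|_C=TC\oplus E\to E$. The conormal bundle
of $C$ is $E^*$, so
\begin{equation}\label{eq:coiso}
C \text{ is coisotropic for } Z \quad\Longleftrightarrow\quad P(Z)=0.
\end{equation}

We regard a section $\alpha\in\Gamma(E)$ also as a vertical vector field on $E$, constant
along each fibre. Its flow at time $t$ is the translation $\phi^{t\alpha}$ by $t\alpha$.
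We write $D$ for the Schouten bracket with $\alpha$ from the right, which is minus the Lie
derivative:
\begin{equation}\label{eq:D}
DZ:=[Z,\alpha]=-\mathcal{L}_\alpha Z=\frac{d}{dt}\Big|_{t=0}(\phi^{t\alpha})_*Z .
\end{equation}

\begin{defi}
Let $\pi$ be a Poisson structure on $U$ for which $C$ is coisotropic. The
\emph{Maurer-Cartan series} of $\alpha\in\Gamma(E)$ is
$$\MC(\alpha):=\sum_{k\ge 1}\frac{1}{k!}\,P(D^k\pi).$$
Its convergence is understood at each point $p\in C$ separately, in $\wedge^2E_p$.
\end{defi}

Here $P(D^k\pi)=P([\dots[\pi,\alpha],\dots,\alpha])$ is the $k$-th bracket
$\lambda_k(\alpha^{\otimes k})$ of the $L_\infty[1]$-algebra of \cite{OP, CF}. We need nothing
else about this algebra.

\begin{thm}[Sch\"atz-Zambon {\cite[Theorem 1.12]{SZ}}]\label{main}
Let $\pi$ be a fibrewise entire Poisson structure on $U$ for which $C$ is coisotropic, and let
$\alpha\in\Gamma(E)$ satisfy $\graph(-\alpha)\subset U$. Then $\MC(\alpha)$ converges to
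$P((\phi^\alpha)_*\pi)$.

Consequently, the following are equivalent:
\begin{enumerate}
\item $\graph(-\alpha)$ is coisotropic in $(U,\pi)$.
\item $\MC(\alpha)$ converges to zero.
\end{enumerate}
\end{thm}

\begin{proof}
For each $p\in C$, apply the linear projection $\wedge^2T_pE\to\wedge^2E_p$ to equation
\eqref{eq:series} of Proposition \ref{prop:series} below. The term $k=0$ drops out by
\eqref{eq:coiso}, and we get the first assertion.

The diffeomorphism $\phi^\alpha$ carries $\graph(-\alpha)$ to $C$ and $\pi$ to
$(\phi^\alpha)_*\pi$. By \eqref{eq:coiso}, statement (1) therefore means that
$P((\phi^\alpha)_*\pi)=0$, and this is statement (2).
\end{proof}

It remains to establish:

\begin{prop}\label{prop:series}
Let $\pi$ be a fibrewise entire bivector field on $U$, let $\alpha\in\Gamma(E)$, and let
$p\in C$ be such that $v:=-\alpha(p)$ lies in $U$. Then
\begin{equation}\label{eq:series}
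\sum_{k\ge 0}\frac{1}{k!}\,(D^k\pi)_p=\big((\phi^\alpha)_*\pi\big)_p
\qquad\text{in } \wedge^2T_pE.
\end{equation}
\end{prop}

\begin{proof}
\emph{Suppose $\alpha(p)\neq 0$.} Over a chart of $C$ around $p$, choose a frame of $E$ whose
first element is $\alpha$. In the resulting coordinates
$(z_a)=(x_1,\dots,x_m,y_1,\dots,y_n)$ on $E$ we have $\alpha=\partial_{y_1}$. So $D$ acts on
the components of a bivector field as $-\partial_{y_1}$, and $\phi^\alpha$ adds $1$ to $y_1$
and has the identity matrix as its Jacobian. With $h:=\pi(dz_a,dz_b)$, the
$(a,b)$-components of $(D^k\pi)_p$ and of $((\phi^\alpha)_*\pi)_p$ are thus
$$\frac{d^k}{ds^k}\Big|_{s=0}h(sv)\qquad\text{and}\qquad h(v).$$
The coordinates $z_a$ are fibrewise polynomial, so $h$ is fibrewise entire by definition,
and \eqref{eq:series} is \eqref{eq:taylor}.

\smallskip
\emph{Suppose $\alpha(p)=0$.} Then every $\phi^{t\alpha}$ fixes $p$. The differentials at $p$
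induce a smooth one-parameter group of linear maps of the finite-dimensional space
$\wedge^2T_pE$, which we can write as $e^{tA}$. Thus
$$\big((\phi^{t\alpha})_*Z\big)_p=e^{tA}Z_p$$
for every bivector field $Z$ defined near $p$. Differentiating at $t=0$ gives $(DZ)_p=AZ_p$
by \eqref{eq:D}, and hence $(D^k\pi)_p=A^k\pi_p$ by induction. So \eqref{eq:series} is the
identity $\sum_{k\ge0}\frac{1}{k!}A^k\pi_p=e^A\pi_p$.
\end{proof}

\begin{remark}\label{rem:credit}
\hspace{0cm}
\begin{enumerate}
\item The statement of Proposition \ref{prop:series} and the deduction of Theorem \ref{main}
from it follow \cite[Proposition 1.15 and Theorem 1.12]{SZ}. The contribution of this note is
the proof of the proposition.
\item Straightening a vector field away from its zeros and linearizing its flow at a zero are
classical devices. The normalization $\alpha=\partial_{y_1}$ also occurs in the proof of
\cite[Lemma 1.14(i)]{SZ}, where it is made inside a single fibre and applied to functions.
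Making it over an open subset of $C$ is what removes the derivatives of $\alpha$. We may do so
because Definition \ref{defi:entire} refers to no particular frame.
\item The proof of the proposition applies unchanged to fibrewise entire multivector fields
of any degree. At the zeros of $\alpha$ it requires only that the multivector field be smooth.
\end{enumerate}
\end{remark}

\end{document}
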